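\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Colored Walls and Tensor Product Saturation\\ for a Class of Indefinite Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a saturation theorem for the symmetrizable Kac--Moody algebras, of any rank, whose off-diagonal Cartan entries are at most $-2$. Away from finitely many hyperplanes, $V(\nu)$ occurs in $V(\la)\otimes V(\mu)$ if and only if $\nu-\la$ is a weight of $V(\mu)$ and $\nu-\mu$ is a weight of $V(\la)$. Consequently, every integer $d\ge2$ is a saturation factor.
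\end{abstract}

\section*{Introduction}

One of the main reasons for realizing crystal graphs explicitly is to decompose representations. For classical Lie algebras, the tableaux of Kashiwara and Nakashima \cite{KN} lead to a Littlewood--Richardson rule \cite{Nak}. Kang, Kim, Lee and Shin \cite{KKLS} realized the same crystals by walls of colored blocks, as connected components of an affine crystal with its $0$-arrows deleted. Littelmann's paths \cite{Li} give decomposition rules for every symmetrizable Kac--Moody algebra $\g$. All these rules express a multiplicity as the size of a set. They do not say when that set is nonempty.

\vskip 3mm
This is the subject of the {\it saturation problem}. Let $\la,\mu,\nu$ be dominant integral weights with $\la+\mu-\nu$ in the root lattice. A positive integer $d$ is a {\it saturation factor} for $\g$ if, for all such weights,
$$V(N\nu)\subset V(N\la)\otimes V(N\mu)\ \text{ for some } N\ge1
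\quad\Longrightarrow\quad V(d\nu)\subset V(d\la)\otimes V(d\mu).$$
Knutson and Tao \cite{KT} showed that $d=1$ works in type $A_n$, and a recent preprint \cite{OAI} does so in type $D_n$. Kapovich and Millson \cite{KM} found an explicit factor in every finite type.

\vskip 2mm
When $\g$ is infinite dimensional, the semigroup of triples $(\la,\mu,\nu)$ with $V(\nu)\subset V(\la)\otimes V(\mu)$ need not be finitely generated, so even the existence of a saturation factor is in question. Brown and Kumar \cite{BK} began the study of this problem and obtained factors for $A_1^{(1)}$ and $A_2^{(2)}$. Ressayre \cite{Res} obtained them for the untwisted affine algebras. Both arguments use the Virasoro algebra, which is not available in indefinite type. There, Kumar and Ressayre \cite{KR} constructed facets of the cone spanned by the semigroup, but we know of no earlier saturation theorem.

\vskip 3mm
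In this paper, we solve the saturation problem for all symmetrizable Cartan matrices with
$$a_{ij}\le-2\quad\text{for all } i\ne j.$$
Apart from $A_1$ and $A_1^{(1)}$, these are of indefinite type, and their rank is arbitrary. We show that the two evident necessary conditions on weights are sufficient for $V(\nu)\subset V(\la)\otimes V(\mu)$, provided that no simple root has coefficient $1$ in $\la+\mu-\nu$. It follows that every $d\ge2$ is a saturation factor, while $1$ is not if the rank is at least two. In rank two, and for some matrices of every rank, we also settle the remaining triples. We do not solve the problem for general Kac--Moody algebras; see Remark \ref{rem:limits}.

\vskip 3mm
The idea of the proof is as follows. We regard $\be=\la+\mu-\nu$ as a supply of colored blocks and stack them in one-colored rows. A few local inequalities on the row lengths ensure that the resulting wall defines a highest weight element of the tensor product crystal. If no color predominates, rows of length one suffice. If one color predominates strongly, we remove rows by simple reflections, in the manner of the Euclidean algorithm. This step is modelled on the folding of paths in Littelmann's proof of the PRV conjecture \cite{Li}. In the intermediate range, the inequalities turn into the Clebsch--Gordan rule for $\mathfrak{sl}_2$.

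\vskip 1cm
\section{Kac--Moody algebras and paths}

In this section, we collect the known results that we use. Our notation is as follows:
$$\aligned
&A=(a_{ij})_{i,j\in I} : \text{a symmetrizable generalized Cartan matrix, $I$ finite.}\\
&\g,\ U^- : \text{its Kac--Moody algebra, and the algebra generated by the $f_i$ in $U(\g)$.}\\
&\al_i,\ h_i,\ \om_i : \text{simple roots (linearly independent), coroots, fundamental weights.}\\
&P^+,\ Q,\ Q^+ : \text{dominant integral weights, root lattice, $\textstyle\sum_i\Z_{\ge0}\al_i$.}\\
&V(\la),\ B(\la),\ P(\la) : \text{irreducible module, its crystal, its set of weights.}\\
&c_{\la\mu}^{\nu} : \text{the multiplicity of $V(\nu)$ in $V(\la)\otimes V(\mu)$.}
\endaligned$$
For $i\ne j$, we put $b_{ij}=-a_{ij}=-\al_j(h_i)$. For a weight $x$, we write $x_i=x(h_i)$, and for $\la\in P^+$ we put $I(\la)=\{i\mid\la_i>0\}$. For $\be=\sum m_i\al_i\in Q^+$, we put $\supp\be=\{i\mid m_i>0\}$ and $|\be|=\sum m_i$. The symbol $[S]$ is $1$ if the statement $S$ holds and $0$ otherwise.

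\begin{thm}\label{thm:wt}{\rm\cite[Proposition 11.2]{Kac}}
For $\mu\in P^+$, the set $P(\mu)$ is stable under the Weyl group $W$. A dominant integral weight $x$ lies in $P(\mu)$ if and only if $\mu-x\in Q^+$ and every connected component of $\supp(\mu-x)$ meets $I(\mu)$. Every element of $P(\mu)$ is $W$-conjugate to a dominant one.
\end{thm}

This description is invariant under dilation. Hence, for $\be\in Q$ and $N\ge1$,
\begin{equation}\label{eq:scale}
\mu-\be\in P(\mu)\iff N(\mu-\be)\in P(N\mu).
\end{equation}
Since $f_i$ kills the highest weight vector of $V(\mu)$ when $\mu_i=0$, we also have
\begin{equation}\label{eq:meet}
\mu-\be\in P(\mu),\ \be\ne0\quad\Longrightarrow\quad \be\in Q^+\ \text{ and }\ \supp\be\cap I(\mu)\ne\emptyset .
\end{equation}

Tensor products of the modules $V(\la)$ are completely reducible, and $V(\la)=U^-/\sum_iU^-f_i^{\la_i+1}$ \cite[Chapter 10]{Kac}. Taking coinvariants for the $f_i$ gives the familiar formula
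\begin{equation}\label{eq:prv}
c_{\la\mu}^{\la+\mu-\be}=\dim\Bigl(U^-\Big/\Bigl(\sum_i f_i^{\la_i+1}U^-+\sum_iU^-f_i^{\mu_i+1}\Bigr)\Bigr)_{-\be}.
\end{equation}

\vskip 2mm
We need only a special kind of Lakshmibai--Seshadri (LS) path. Let $\la\in P^+$ and $i_1,\dots,i_t\in I$, and set
\begin{equation}\label{eq:y}
y^{(t+1)}=\la,\qquad n_k=y^{(k+1)}(h_{i_k}),\qquad y^{(k)}=s_{i_k}y^{(k+1)}=y^{(k+1)}-n_k\al_{i_k}.
\end{equation}
Suppose that all $n_k>0$, and that $0=a_0<a_1\le\dots\le a_t\le a_{t+1}=1$ satisfy $a_kn_k\in\Z$ for $1\le k\le t$. Then $y^{(k)}$ covers $y^{(k+1)}$ in the Bruhat order on $W\la$, and this cover is an $a_k$-chain in the sense of \cite{Li}. So the path starting at $0$ with velocity $y^{(k)}$ on $[a_{k-1},a_k]$ is an LS path of shape $\la$.

\begin{thm}\label{thm:LR}{\rm\cite{Li}}
The multiplicity $c_{\la\mu}^\nu$ is the number of LS paths $\pi$ of shape $\la$ such that $\mu+\pi(1)=\nu$ and $\mu+\pi(a)$ is dominant for all $a\in[0,1]$. Equivalently, it is the number of $b\in B(\la)$ of weight $\nu-\mu$ with $\varepsilon_i(b)\le\mu_i$ for all $i$.
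\end{thm}

\vskip 1cm
\section{Components of Tensor Products}

In this section, we state the main results and introduce the walls used to prove them. From now on we assume
\begin{equation}\label{eq:A}
b_{ij}\ge2\quad\text{for all } i\ne j.
\end{equation}
Throughout, $\la,\mu,\nu\in P^+$ and
$$\be=\la+\mu-\nu=\sum_{i\in I}m_i\al_i\in Q .$$
By Theorem \ref{thm:LR}, the following condition is necessary for $c_{\la\mu}^\nu\ne0$:
\begin{center}
{\bf (C)}\qquad $\la-\be\in P(\la)$\quad and\quad $\mu-\be\in P(\mu)$.
\end{center}
It can be tested by Theorem \ref{thm:wt}.

\begin{thm}\label{thm:main}
Suppose that $m_i\ne1$ for all $i\in I$. Then $V(\nu)$ occurs in $V(\la)\otimes V(\mu)$ if and only if {\bf (C)} holds.
\end{thm}

\begin{thm}\label{thm:sat}
For any $\be\in Q$, the following are equivalent.

{\rm(a)} $V(N\nu)\subset V(N\la)\otimes V(N\mu)$ for some $N\ge1$.

{\rm(b)} The condition {\bf (C)} holds.

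{\rm(c)} $V(d\nu)\subset V(d\la)\otimes V(d\mu)$ for every $d\ge2$.

\noindent Thus every $d\ge2$ is a saturation factor for $\g$. If $|I|\ge2$, then $1$ is not.
\end{thm}

The next theorem determines all the components. It applies to every matrix of rank two satisfying \eqref{eq:A}, and to the symmetric matrices of any rank with constant off-diagonal entries.

\begin{thm}\label{thm:all}
Suppose that $b_{ji}=b_j$ depends only on $j$. Let $\be\in Q^+$ and $J=\supp\be$.

{\rm(a)} If $\be=\al_i+k\al_j$ with $i\ne j$ and $k\ge1$, then
$$c_{\la\mu}^\nu=\max\bigl(0,\ \min(b_j,k)+1-z\bigr).$$
Here $z$ is the number of $p\in\{0,\dots,k\}$ such that $p>\la_j$, or $k-p>\mu_j$, or $p=\la_i=0$, or $k-p=\mu_i=0$.

{\rm(b)} If $|J|\ge2$, $J\cap I(\la)=J\cap I(\mu)=\{i\}$ and $m_i=1$, then $c_{\la\mu}^\nu=0$.

{\rm(c)} In all other cases, $c_{\la\mu}^\nu\ne0$ if and only if {\bf (C)} holds.
\end{thm}

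We also obtain saturation for the operation of deleting arrows from a crystal graph, which is the operation used in \cite{KKLS}.

\begin{cor}\label{cor:levi}
Let $K\subset I$, $\mu\in P^+$ and $\be\in Q^+$, and delete all arrows whose colors are not in $K$. If $B(N\mu)$ has a connected component of highest weight $N(\mu-\be)$ for some $N\ge1$, then $B(d\mu)$ has one of highest weight $d(\mu-\be)$ for every $d\ge2$.
\end{cor}

\vskip 2mm
We now define the walls. A {\it row} $(i,c)$ consists of $c\ge1$ blocks of color $i$.

\begin{defi}
Let $Y=((i_1,c_1),\dots,(i_t,c_t))$ be a sequence of rows, listed from bottom to top. Its {\it content} is $\sum_kc_k\al_{i_k}$. We call $Y$ a {\it wall on $\mu$} if it satisfies the following conditions:

\vskip 1mm
{\bf (W1)} $i_k\ne i_{k+1}$ for $1\le k<t$.

{\bf (W2)} $c_k\le\bigl(\mu-\sum_{s<k}c_s\al_{i_s}\bigr)(h_{i_k})$ for $1\le k\le t$.

{\bf (W3)} $c_k\le(b_{i_ki_{k+1}}-1)c_{k+1}$ for $k\le t-2$, and $c_{t-1}\le b_{i_{t-1}i_t}c_t$.

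\vskip 1mm
\noindent The wall is {\it strict} if the first inequality of {\bf (W3)} also holds for $k=t-1$. It is {\it covered by $\la$} if

\vskip 1mm
{\bf (W4)} $c_t\le\la(h_{i_t})$.
\end{defi}

These are not the Young walls of \cite{KKLS}, and they do not parametrize a whole crystal. They provide just enough of its elements.

\begin{example}
Let $I=\{1,2\}$ and $a_{12}=a_{21}=-3$. Take $\la=\om_1$, $\mu=\om_2$ and $\be=\al_1+2\al_2$. Then $\nu$ is dominant and {\bf (C)} holds, but $c_{\la\mu}^\nu=0$ by Theorem \ref{thm:all}(a). For the doubled triple, the sequence
$$Y=((2,1),(1,1),(2,3),(1,1))=\begin{array}{l}
\boxed{1}\\ \boxed{2}\boxed{2}\boxed{2}\\ \boxed{1}\\ \boxed{2}\end{array}$$
is a wall on $2\om_2$ covered by $2\om_1$. Indeed, as the rows are subtracted from $2\om_2$, the values on $(h_1,h_2)$ are $(0,2)$, $(3,0)$, $(1,3)$, $(10,-3)$, $(8,0)$.
\end{example}

\begin{remark}\label{rem:limits}
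Some hypothesis like \eqref{eq:A} is needed for {\bf (C)} to be the right condition. For $\g=A_2$, the triple $\la=\mu=2\om_1$, $\nu=\om_1$ satisfies {\bf (C)}, but $V(N\om_1)$ never occurs in $V(2N\om_1)^{\otimes2}$. We prove nothing about matrices with an entry $0$ or $-1$. In particular, we do not know whether every symmetrizable Kac--Moody algebra has a saturation factor.
\end{remark}

\vskip 1cm
\section{The Proof of Main Theorems}

If $\be=0$, then $c_{\la\mu}^\nu=1$. If $\be=m\al_i$ with $m\ge1$, then {\bf (C)} says that $m\le\min(\la_i,\mu_i)$, and this gives $c_{\la\mu}^\nu=1$ by \eqref{eq:prv}. So the main case is that of $\be\in Q^+$ with $J=\supp\be$ having at least two elements. We view $\be$ as a collection of $m_i$ blocks of each color $i$, and consider two conditions:

\vskip 1mm
{\bf (T1)} There are $f\in I(\la)$ and $l\in I(\mu)$ with $\be-\al_f-\al_l\in Q^+$.

{\bf (T2)} For every $j\in J$ and every block of color $k\ne j$, there is another block, of a color $k'\ne j$, with $b_{jk'}=b_{jk}$.

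\vskip 2mm
\noindent The theorems will follow from two statements:

\vskip 1mm
(1) If there is a wall on $\mu$ of content $\be$ covered by $\la$, then $c_{\la\mu}^\nu\ne0$.

(2) If $|J|\ge2$ and {\bf (C)}, {\bf (T1)}, {\bf (T2)} hold, then such a wall exists, possibly after exchanging $\la$ and $\mu$.

\vskip 5mm
\noindent{\bf The Proof of Statement (1) :}\quad
Let $((i_k,c_k))_{k=1}^t$ be the wall, and define $y^{(k)}$ and $n_k$ by \eqref{eq:y}. We claim that, for $1\le k\le t$,
\begin{equation}\label{eq:growth}
n_k>0,\qquad y^{(k)}(h_{i_k})=-n_k,\qquad y^{(k)}(h_j)\ge(b_{ji_k}-1)n_k\quad(j\ne i_k).
\end{equation}
For $k=t$, we have $n_t\ge c_t>0$ by {\bf (W4)}, and we even have $y^{(t)}(h_j)\ge b_{ji_t}n_t$ for $j\ne i_t$. Suppose \eqref{eq:growth} holds for $k+1$. By {\bf (W1)} and \eqref{eq:A}, we get $n_k\ge n_{k+1}>0$. So $y^{(k+1)}(h_j)\ge-n_k$ for every $j$, and for $j\ne i_k$,
$$y^{(k)}(h_j)=y^{(k+1)}(h_j)+b_{ji_k}n_k\ge(b_{ji_k}-1)n_k .$$
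This proves the claim.

In particular, $n_k\ge(b_{i_ki_{k+1}}-1)n_{k+1}$ for $k<t$, and $n_{t-1}\ge b_{i_{t-1}i_t}n_t$. By {\bf (W3)} and {\bf (W4)}, the numbers $a_k=c_k/n_k$ satisfy $0<a_1\le\dots\le a_t\le1$. They define an LS path of shape $\la$ as in Section 1, namely
$$\pi(a)=a\,y^{(k)}-\sum_{s<k}c_s\al_{i_s}\qquad(a_{k-1}\le a\le a_k,\ \ 1\le k\le t+1).$$
Its endpoint is $\la-\be$. By \eqref{eq:growth}, the function $(\mu+\pi(a))(h_i)$ decreases only on the intervals $[a_{k-1},a_k]$ with $k\le t$ and $i_k=i$. At the right end of such an interval, its value is
$$\Bigl(\mu-\sum_{s<k}c_s\al_{i_s}\Bigr)(h_{i_k})-c_k,$$
which is nonnegative by {\bf (W2)}. Hence $\mu+\pi(a)$ is always dominant, and Theorem \ref{thm:LR} applies. \hfill$\square$

\vskip 5mm
For statement (2), we need three lemmas.

\begin{lem}\label{lem:unit}
Suppose a sequence of rows satisfies {\bf (W1)} and $i_1\in I(\mu)$. If the $k$-th row and all lower rows of the same color have length $1$, then {\bf (W2)} holds for $k$.
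\end{lem}

\begin{proof}
Let $i=i_k$, and follow the value on $h_i$ as the rows are subtracted from $\mu$. Just before the lowest row of color $i$, it is at least $1$. Each row $(i,1)$ lowers it by $2$, and the next row, which has another color, raises it by at least $2$.
\end{proof}

The next lemma is an elementary fact about words with distinct adjacent letters.

\begin{lem}\label{lem:word}
Let $\be=\sum m_k\al_k$, $N=|\be|$ and $f,l\in I$. Suppose that $\be-\al_f-\al_l\in Q^+$ and
\begin{equation}\label{eq:word}
2m_k\le N-1+[k=f]+[k=l]\quad\text{for all } k .
\end{equation}
Then there is a word of content $\be$ which begins with $l$, ends with $f$, and has distinct adjacent letters.
\end{lem}

\begin{proof}
If $N=2$, then \eqref{eq:word} forces $f\ne l$. Let $N\ge3$. Call $k\ne l$ {\it eligible} if $m_k>[k=f]$, and {\it tight} if $2m_k=N-1+[k=f]$.

An eligible letter exists, since otherwise $m_l=N-1+[l=f]$, contrary to \eqref{eq:word}. A tight letter is eligible. There is at most one tight letter. Indeed, if $k\ne k'$ were both tight, then $f\notin\{k,k'\}$ by parity and $m_k+m_{k'}=N-1$, leaving no room for the two letters $f$ and $l$.

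Let $l'$ be the tight letter if there is one, and any eligible letter otherwise. Then $(\be-\al_l,f,l')$ satisfies the hypotheses. We put $l$ in front of the word given by induction.
\end{proof}

\begin{lem}\label{lem:top}
Let $\be=\sum m_k\al_k\ne0$ and $\ga=\mu-\be\in P(\mu)$. For $k\in I$, put
$$D_k(\be)=m_k-\sum_{i\ne k}m_i-[\mu_k>0].$$
If $D_j(\be)\ge0$, then there is a strict wall on $\mu$ of content $\be$ whose top row is $(j,c)$, where
$$c=\max\bigl(D_j(\be)+1,\,-\ga_j\bigr).$$
\end{lem}

\begin{proof}
We use induction on $|\be|$. Put $R=\sum_{i\ne j}m_i$. For the top row, {\bf (W2)} reads $c\le\ga_j+2c$, which holds by the choice of $c$. It remains to build the lower rows.

Suppose first that $c=D_j(\be)+1$. If $R=0$, then $\mu_j>0$ by \eqref{eq:meet}, so $c=m_j$ and the top row is the whole wall. If $R\ge1$, list the colors of the blocks not of color $j$ as $k_1,\dots,k_R$. Below the top row, we place rows of length $1$ with the colors
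$$j,k_1,j,k_2,\dots,j,k_R\quad\text{if }\mu_j>0,\qquad k_1,j,k_2,\dots,j,k_R\quad\text{if }\mu_j=0 .$$
In the second case, we choose $k_1\in I(\mu)$, using \eqref{eq:meet}. By Lemma \ref{lem:unit}, this is a strict wall, and its content is $\be$.

Now suppose that $c=-\ga_j\ge D_j(\be)+2$. Put $\be^*=\be-c\al_j=\sum m_k^*\al_k$. Then $\ga^*=\mu-\be^*=s_j\ga$ lies in $P(\mu)$. So $\be^*\in Q^+$ and
\begin{equation}\label{eq:star}
0\le m_j^*\le R-1 .
\end{equation}
In particular, $\be^*\ne0$. There are two possibilities.

\vskip 1mm
(i) $D_k(\be^*)\ge1$ for some $k$. Then $k\ne j$ by \eqref{eq:star}. By induction, there is a strict wall of content $\be^*$ with top row $(k,c')$, where $c'=\max(D_k(\be^*)+1,-\ga^*_k)$. We may put $(j,c)$ on top of it, provided that $c'\le(b_{kj}-1)c$. First, by \eqref{eq:A},
$$D_k(\be^*)+1\le2D_k(\be^*)\le2(m_k^*-m_j^*)\le\ga_j^*=c .$$
Second, \eqref{eq:A} gives $\al_i(h_j+h_k)\le0$ for all $i$. Hence $\ga_j+\ga_k\ge0$, that is, $\ga_k\ge c$. Therefore
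$$-\ga_k^*=b_{kj}c-\ga_k\le(b_{kj}-1)c,$$
as required.

\vskip 1mm
(ii) $D_k(\be^*)\le0$ for all $k$. This means that $2m_k^*\le|\be^*|+[\mu_k>0]$. At most one color satisfies $2m_k^*=|\be^*|+1$. Let $l$ be that color if it exists, and otherwise any element of $\supp\be^*\cap I(\mu)$, which is nonempty by \eqref{eq:meet}. In either case $l\in I(\mu)$.

We apply Lemma \ref{lem:word} to $\be^*+\al_j$, with first letter $l$ and last letter $j$. The inequality \eqref{eq:word} holds for $k\ne j$ by the choice of $l$, and for $k=j$ by \eqref{eq:star}. Read the resulting word as a sequence of rows of length $1$, and enlarge the top row to length $c$. By Lemma \ref{lem:unit}, this is the desired wall.
\end{proof}

\vskip 3mm
\noindent{\bf The Proof of Statement (2) :}\quad
Fix $f$ and $l$ as in {\bf (T1)}.

\vskip 3mm
{\bf (Case 1)} Suppose that \eqref{eq:word} holds. Read the word of Lemma \ref{lem:word} as a sequence of rows of length $1$. It is a wall on $\mu$ by Lemma \ref{lem:unit}, and it is covered by $\la$ since $f\in I(\la)$.

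\vskip 3mm
In the other cases, \eqref{eq:word} fails for some color $j\in J$. Put
$$R=\sum_{i\ne j}m_i,\qquad E=m_j-R .$$
The failure of \eqref{eq:word} says that
\begin{equation}\label{eq:E}
E\ge[j=f]+[j=l].
\end{equation}

\vskip 1mm
{\bf (Case 2)} Suppose that $1\le E<\max(\la_j,\mu_j)$. After exchanging $\la$ and $\mu$ if necessary, we have $\la_j>E$. Then
$$0\le D_j(\be)=E-[\mu_j>0]<\la_j .$$
Also $-(\mu-\be)(h_j)=\la_j-\nu_j\le\la_j$. So the wall of Lemma \ref{lem:top} is covered by $\la$.

\vskip 3mm
{\bf (Case 3)} Suppose that $E=0$ or $\max(\la_j,\mu_j)\le E$. Put
$$p=\min(\la_j,E),\qquad q=\min(\mu_j,E).$$
By \eqref{eq:E} and the choice of $f$ and $l$, we have $f\ne j$ if $p=0$, and $l\ne j$ if $q=0$. By {\bf (T1)}, we can therefore list the colors of the blocks not of color $j$ as $k_1,\dots,k_R$, with
$$k_1=l\ \text{ if } q=0,\qquad k_R=f\ \text{ if } p=0 .$$
Put $e_s=b_{jk_s}-2\ge0$ and $e=e_1+\dots+e_R$. By {\bf (T2)}, we have $R\ge2$, and each value in the list $e_1,\dots,e_R$ occurs at least twice. The integer
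$$v=p+q+e-2E$$
equals $e$ if $E=0$, and equals $\nu_j$ otherwise. In particular, $v\ge0$.

\vskip 2mm
We look for a wall of the form
\begin{equation}\label{eq:wall}
(j,g_1),\ (k_1,1),\ (j,g_2),\ (k_2,1),\ \dots,\ (j,g_R),\ (k_R,1),\ (j,p),
\end{equation}
where the first or last row is omitted if its length is $0$. Put
$$u_1=q-1,\qquad u_{R+1}=p+v-1 .$$
We have $p\le E$, and also $p+e\ge2E-q\ge E$. Hence
\begin{equation}\label{eq:u}
u_1+e-u_{R+1}=2(E-p),\qquad |u_1-u_{R+1}|\le e .
\end{equation}

Consider the list $(u_1,e_1,\dots,e_R,u_{R+1})$. If $u_1=-1$, replace its first two entries by the single entry $e_1+1$. If $u_{R+1}=-1$, replace its last two entries by $e_R+1$. The resulting list consists of nonnegative integers, and its sum is even by \eqref{eq:u}.

Each entry exceeds the sum of the others by at most $1$. For $u_1$ and $u_{R+1}$, this follows from \eqref{eq:u}. For the remaining entries, it holds because each $e_s$ is repeated. By parity, no entry exceeds the sum of the others. Thus the tensor product of the irreducible $\mathfrak{sl}_2$-modules with these highest weights has a nonzero invariant.

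Decompose this tensor product from left to right. We obtain integers $u_2,\dots,u_R\ge0$ such that
\begin{equation}\label{eq:CG}
|u_s-e_s|\le u_{s+1}\le u_s+e_s,\qquad u_{s+1}\equiv u_s+e_s\pmod 2
\end{equation}
for $1\le s\le R$, with two exceptions. If $u_1=-1$, the condition for $s=1$ is replaced by $u_2=e_1+1$. If $u_{R+1}=-1$, the condition for $s=R$ is replaced by $u_R=e_R+1$. Now define
$$g_s=1+\tfrac12(u_s+e_s-u_{s+1})\qquad(1\le s\le R).$$
Whenever \eqref{eq:CG} applies, it gives
\begin{equation}\label{eq:g}
1\le g_s\le\min(u_s+1,\ b_{jk_s}-1).
\end{equation}
In the first exception, $g_1=q=0$. In the second, $p=0$ and $g_R=u_R+1=b_{jk_R}$.

\vskip 2mm
We check that \eqref{eq:wall} is the required wall. By \eqref{eq:u}, we have $\sum g_s=R+E-p=m_j-p$, so its content is $\be$. Since $g_s\ge1$ for $s\ge2$, it satisfies {\bf (W1)}.

The bottom color is $j$ if $q>0$ and $l$ if $q=0$, so it lies in $I(\mu)$. By Lemma \ref{lem:unit}, {\bf (W2)} holds for the rows $(k_s,1)$. Subtracting the two rows $(j,g_s)$ and $(k_s,1)$ changes the value on $h_j$ by $b_{jk_s}-2g_s=u_{s+1}-u_s$. As $\mu_j\ge u_1+1$, this value is at least $u_s+1\ge g_s$ just before the row $(j,g_s)$. It is at least $u_{R+1}+1=p+v\ge p$ just before the row $(j,p)$. This proves {\bf (W2)}.

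The condition {\bf (W3)} is automatic for rows of length $1$, and it follows from \eqref{eq:g} for the rows $(j,g_s)$, apart from the second exception. In that exception, $(j,g_R)$ is the second row from the top, where the length $b_{jk_R}$ is allowed. Finally, the top row is $(j,p)$ with $p\le\la_j$, or else $(f,1)$. So {\bf (W4)} holds. \hfill$\square$

\vskip 5mm
\noindent{\bf The Proof of Theorem \ref{thm:main} :}\quad
Only sufficiency with $|J|\ge2$ remains. By {\bf (C)} and \eqref{eq:meet}, the set $J$ meets both $I(\la)$ and $I(\mu)$. Every color in $J$ occurs at least twice. Hence {\bf (T1)} holds, and {\bf (T2)} holds with $k'=k$. Now apply (2) and (1), noting that $c_{\la\mu}^\nu=c_{\mu\la}^\nu$. \hfill$\square$

\vskip 5mm
\noindent{\bf The Proof of Theorem \ref{thm:all} :}\quad
(a) The algebra $U^-$ is presented by the Serre relations \cite[Theorem 9.11]{Kac}. So $U^-_{-\be}$ is spanned by the monomials $F_p=f_j^pf_if_j^{k-p}$ $(0\le p\le k)$, subject only to
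$$\sum_{s=0}^{b_j+1}(-1)^s\binom{b_j+1}{s}F_{p+s}=0\qquad(0\le p\le k-b_j-1).$$
Its dual is therefore the space of polynomials in $p$ of degree at most $\min(b_j,k)$. Passing to the quotient in \eqref{eq:prv} amounts to imposing vanishing at the $z$ listed values of $p$. This gives the formula.

(b) Every monomial of weight $-\be$ contains $f_i$ exactly once and has length at least two. So it begins or ends with some $f_k$, where $k\in J\setminus\{i\}$. Since $\la_k=\mu_k=0$, it vanishes in \eqref{eq:prv}. This argument does not use the hypothesis on the $b_{ji}$.

(c) Assume {\bf (C)} and $|J|\ge2$. By \eqref{eq:meet}, the condition {\bf (T1)} can fail only in case (b). Outside case (a), we have $\sum_{i\ne j}m_i\ge2$ for every $j\in J$, so {\bf (T2)} holds. Now apply (2) and (1). \hfill$\square$

\vskip 5mm
\noindent{\bf The Proof of Theorem \ref{thm:sat} :}\quad
By \eqref{eq:scale} and the necessity of {\bf (C)}, (a) implies (b). For $d\ge2$, no coefficient of $d\be$ equals $1$. So (b) implies (c), by \eqref{eq:scale} and Theorem \ref{thm:main}. Clearly (c) implies (a).

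For the last assertion, take $\la=\mu=\om_i$ and $\be=\al_i+\al_j$ with $i\ne j$. Then $-\be$ is dominant by \eqref{eq:A}, so $\nu\in P^+$, and {\bf (C)} holds by Theorem \ref{thm:wt}. However, $c_{\la\mu}^\nu=0$ by the proof of Theorem \ref{thm:all}(b). \hfill$\square$

\vskip 5mm
\noindent{\bf The Proof of Corollary \ref{cor:levi} :}\quad
Put $\la=|\be|\sum_{i\notin K}\om_i$ and $\nu=\la+\mu-\be$. An element $b\in B(n\mu)$ of weight $n(\mu-\be)$ satisfies $\varepsilon_i(b)\le n|\be|$ for all $i$. Hence it is killed by all $\tilde e_i$ with $i\in K$ if and only if $\varepsilon_i(b)\le n\la_i$ for all $i\in I$. By Theorem \ref{thm:LR}, such an element exists if and only if $\nu$ is dominant and $V(n\nu)\subset V(n\la)\otimes V(n\mu)$. The assertion follows from Theorem \ref{thm:sat}. \hfill$\square$

\vskip 1cm
\end{document}
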